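\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[square,comma]{natbib}
\usepackage{hyperref}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\rhopath}{\rho_{\textnormal{ATSPP}}}
\newcommand{\rhoatsp}{\rho_{\textnormal{ATSP}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that the asymmetric traveling salesman \\ path LP has constant integrality ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"ohne, Traub, and Vygen proved that the integrality ratios of the standard LP relaxations of the
asymmetric TSP and of its path version satisfy $\rhopath\le 4\rhoatsp-3$.
We give a short and elementary proof, which yields the stronger inequality $\rhopath\le 3\rhoatsp-2$.

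The key step is that any two $s$-$t$-walks can be merged into one at an extra cost of at most twice the LP value.
This factor two is best possible. The proof needs neither LP duality nor laminar families.
\end{abstract}

\section{Introduction}

An instance of the asymmetric traveling salesman path problem (ATSPP) consists of a digraph $G=(V,E)$,
costs $c:E\to\mathbb{R}_{\ge 0}$, and two distinct vertices $s$ and $t$.
(Edges of infinite cost are regarded as absent.)
The task is to find a cheapest \emph{$s$-$t$-tour}, that is, a walk from $s$ to $t$ that visits all vertices.
A walk may repeat vertices and edges, and it pays for an edge each time it uses it.
In the asymmetric traveling salesman problem (ATSP) one asks for a closed walk instead.

\cite{SveTV20} proved that the standard LP relaxation of ATSP has constant integrality ratio.
\cite{KohTV20} transferred this result to ATSPP by a reduction that uses the ATSP bound as a black box.
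In this paper we simplify their proof and improve their bound.

\subsection{The linear programming relaxations}

For $U\subseteq V$, let $\delta^-(U)$ and $\delta^+(U)$ be the sets of edges that enter and leave $U$, respectively,
and let $\delta(U)$ be their union.
For $x\in\mathbb{R}^E$ we abbreviate $x(F):=\sum_{e\in F}x_e$ and $c(x):=\sum_{e\in E}c(e)x_e$.
The relaxation of ATSPP is
\begin{equation}\label{eq:pathlp}
\begin{aligned}
\min\ & c(x)\\
\text{s.t. }\ & x(\delta^+(v))-x(\delta^-(v))=
 \begin{cases} 1 & \text{if } v=s\\ -1 & \text{if } v=t\\ 0 & \text{if } v\in V\setminus\{s,t\}\end{cases}\\
 & x(\delta(U))\ge 2 \qquad \text{for } \emptyset\ne U\subseteq V\setminus\{s,t\}\\
 & x\ge 0,
\end{aligned}
\tag{ATSPP LP}
\end{equation}
and the relaxation of ATSP is
\begin{equation}\label{eq:tourlp}
\begin{aligned}
\min\ & c(x)\\
\text{s.t. }\ & x(\delta^+(v))=x(\delta^-(v)) && \text{for } v\in V\\
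 & x(\delta(U))\ge 2 && \text{for } \emptyset\ne U\subsetneq V\\
 & x\ge 0.
\end{aligned}
\tag{ATSP LP}
\end{equation}
By Euler's theorem, their integral solutions correspond to $s$-$t$-tours and to closed walks through all vertices, respectively.
For a given instance we write $\lp$ for the value of the relaxation and $\opt$ for the minimum cost of an integral solution.
The integrality ratios $\rhopath$ and $\rhoatsp$ are the suprema of $\opt/\lp$ over all instances
of the respective problem with $0<\lp<\infty$.

Both ratios are at least $2$ (\cite{ChaGK06}, \cite{FriGS16}).
\cite{FriGS16} bounded the ratio for ATSPP instances with $n$ vertices by $O(\log n/\log\log n)$.
The first constant bound came from the main theorem of \cite{KohTV20}:
\begin{equation}\label{eq:ktv}
\rhopath\ \le\ 4\rhoatsp-3.
\end{equation}
Later, \cite{TraV25}, \cite{Vyg26}, and \cite{HajY26} obtained the upper bounds $17$, $15$, and $12.27$ on $\rhopath$.
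These are smaller than what \eqref{eq:ktv} or our result gives with the current bound on $\rhoatsp$.
However, they rely on the inner workings of particular ATSP algorithms and do not bound $\rhopath$ in terms of $\rhoatsp$.

For approximation ratios, \cite{FeiS07} reduced ATSPP to ATSP at the loss of a factor $2+\varepsilon$,
and \cite{Li26} recently made the loss arbitrarily small.
Whether the two integrality ratios are equal is Open Problem~9.25 of \cite{TraV25};
\cite{Li26} lists \eqref{eq:ktv} as the best known relation.

\subsection{Our result and techniques}

We prove $\rhopath\le 3\rhoatsp-2$ (Theorem~\ref{thm:main}). This implies \eqref{eq:ktv} because $\rhoatsp\ge 1$.

The first step is due to \cite{FeiS07}, and we use it in the form given by \cite{KohTV20}.
One adds a return path from $t$ to $s$, takes an ATSP solution, and deletes the return path again.
What remains is a collection of $s$-$t$-walks that together visit all vertices (Section~\ref{sec:reduction}).
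The difficulty is to merge these walks at a cost that the LP can pay for.

For this, \cite{KohTV20} pass to the support of an optimum LP solution and take an optimum dual solution with laminar support.
They analyze the strongly connected components of the tight sets and join pieces of the walks by paths that
enter and leave each set of the laminar family at most once.
The resulting bound involves the difference of the dual variables of $s$ and $t$,
which they control by an extremal choice of the dual solution and a variant of Menger's theorem.
In the end each merge costs at most $3\,\lp$.
Subsequent work, such as \cite{FriS19}, \cite{HajY26}, and \cite{ChrT26}, also builds on this analysis of the dual.

We replace all of these steps by Lemma~\ref{lem:merge} in Section~\ref{sec:merge}, which merges two walks at a time.
If the cheapest way of merging them has extra cost $T$, we exhibit two distance functions
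whose sublevel sets are incomparable at every level in $[0,T)$.
Every feasible LP solution $x$ enters two incomparable sets with total value at least $1$.
Integrating over the levels gives $T\le 2c(x)$.

The ingredients of this argument have precedents.
Interleaving walks prefix by prefix underlies the dynamic program of \cite{FeiS07},
who compare the result with an optimum integral tour.
The inequality for incomparable sets is the uncrossing argument that shows that narrow cuts form a chain;
see \cite{AnKS15} and, for digraphs, \cite{FriGS16}.
Integrating over the levels of a distance function is a standard tool for cut problems,
and \cite{Li26} applies it to integral solutions of ATSPP.
What is new here is the choice of the two functions and the resulting merging lemma.

\section{Preliminaries}

The following proposition contains all that we need to know about the cuts of an LP solution.
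Two sets are \emph{incomparable} if neither is a subset of the other.

\begin{proposition}\label{prop:cuts}
Every feasible solution $x$ to \eqref{eq:pathlp} satisfies
\begin{enumerate}
\item[\textnormal{(i)}] $x(\delta^-(U))\ge 1$ for all $\emptyset\ne U\subseteq V\setminus\{s\}$, and
\item[\textnormal{(ii)}] $x(\delta^-(A))+x(\delta^-(B))\ge 1$ for all incomparable sets $A,B\subseteq V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $t\in U$, then $x(\delta^-(U))=1+x(\delta^+(U))\ge 1$.
Otherwise $x(\delta^-(U))=\frac12 x(\delta(U))\ge 1$.

(ii) Both sets are nonempty, so by (i) we may assume $s\in A\cap B$.
An edge enters at most one of the disjoint sets $A\setminus B$, $B\setminus A$, and $A\cap B$.
If it enters one of them, then it enters $A$, enters $B$, or leaves $A\cap B$. Hence
\begin{align*}
& x(\delta^-(A\setminus B))+x(\delta^-(B\setminus A))+x(\delta^-(A\cap B))\\
&\qquad\le\ x(\delta^-(A))+x(\delta^-(B))+x(\delta^+(A\cap B)).
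\end{align*}
By (i), each of the first two terms on the left is at least $1$.
As $x$ is an $s$-$t$-flow of value $1$, we also have $x(\delta^+(A\cap B))\le x(\delta^-(A\cap B))+1$.
This gives (ii).
\end{proof}

\section{Bounding the integrality ratio}\label{sec:reduction}

We recall the reduction of \cite{FeiS07} and \cite{KohTV20}, stated here for pairs of walks, together with its proof.
A \emph{merge} of two $s$-$t$-walks $P$ and $Q$ is an $s$-$t$-walk $W$ in $G$ that visits all vertices of $P$ and all vertices of $Q$.
Its \emph{extra cost} is $c(W)-c(P)-c(Q)$.

\begin{lemma}\label{lem:reduction}
Let $\gamma>0$. Suppose that in every ATSPP instance with $0<\lp<\infty$,
any two $s$-$t$-walks have a merge of extra cost at most $\gamma\cdot\lp$.
Then $\rhopath\le(\gamma+1)\rhoatsp-\gamma$.
\end{lemma}

\begin{proof}
Take such an instance and an optimum solution $x$ to \eqref{eq:pathlp}.
Add a new vertex $r$, an edge $(t,r)$ of cost $\gamma\cdot\lp$, and an edge $(r,s)$ of cost $0$.
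Giving both new edges the value $1$ extends $x$ to a circulation $x'$ of cost $(\gamma+1)\lp$.

This circulation is feasible for \eqref{eq:tourlp}.
Indeed, it suffices to consider nonempty sets $U$ with $s\notin U$.
If $r\in U$, then the edge $(r,s)$ shows $x'(\delta^+(U))\ge 1$.
If $r\notin U$, then $x'(\delta^-(U))\ge 1$ by Proposition~\ref{prop:cuts}(i).
In both cases $x'(\delta(U))\ge 2$, because $x'$ is a circulation.

The LP value of the new instance is thus at most $(\gamma+1)\lp$, and it is positive because $(t,r)$ is the only edge entering $r$.
So some closed walk through all vertices costs at most $(\gamma+1)\rhoatsp\cdot\lp$.
Let $k\ge 1$ be the number of times it uses $(t,r)$.
Deleting $r$ splits it into $k$ walks from $s$ to $t$ in $G$ that together visit $V$
and cost at most $((\gamma+1)\rhoatsp-k\gamma)\lp$ in total.
After $k-1$ merges, each of extra cost at most $\gamma\cdot\lp$,
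we have an $s$-$t$-tour of cost at most $((\gamma+1)\rhoatsp-\gamma)\lp$.
\end{proof}

\section{Bounding the cost of merging two walks}\label{sec:merge}

We now show that Lemma~\ref{lem:reduction} applies with $\gamma=2$.
Let $\dist(v,w)$ be the minimum cost of a $v$-$w$-walk in $G$.
Here and below, a minimum over the empty set is $\infty$.

\begin{lemma}\label{lem:merge}
Let $x$ be a feasible solution to \eqref{eq:pathlp}.
Then any two $s$-$t$-walks $P$ and $Q$ in $G$ have a merge of extra cost at most $2c(x)$.
\end{lemma}

\begin{proof}
Let $T$ be the minimum extra cost of a merge of $P$ and $Q$. We may assume $0<T\le\infty$.
Let $s=p_0,\dots,p_m=t$ and $s=q_0,\dots,q_n=t$ be the vertex sequences of $P$ and $Q$.
Denote by $P_i$ the walk formed by the first $i$ edges of $P$, and define $Q_j$ likewise.

For $0\le i\le m$ and $0\le j\le n$, an \emph{$(i,j)$-walk} is a walk in $G$ that starts in $s$ and visits
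$p_0,\dots,p_{i-1}$ and $q_0,\dots,q_{j-1}$, in any order.
Let $\mu(i,j)$ be the smallest number for which there are two $(i,j)$-walks,
one ending in $p_i$ and one ending in $q_j$, each of cost at most
\[
c(P_i)+c(Q_j)+\mu(i,j).
\]
So $\mu(i,j)$ is the extra cost of serving both prefixes while keeping the choice of continuing on $P$ or on $Q$.
We have $\mu(0,0)=0$, and for all $j$
\begin{align}
\mu(m,j)\ &\ge\ T, \label{eq:end}\\
\mu(h+1,j)\ &\le\ \mu(i,j)+\dist(p_h,q_j) \qquad\text{for } 0\le i\le h<m. \label{eq:step}
\end{align}
For \eqref{eq:end}, take the $(m,j)$-walk ending in $q_j$ and follow $Q$ to $t$.
This is a merge of extra cost at most $\mu(m,j)$.
For \eqref{eq:step}, assume that the right-hand side is finite, take the $(i,j)$-walk ending in $p_i$, and follow $P$ to $p_h$.
This is an $(h+1,j)$-walk of cost at most $c(P_h)+c(Q_j)+\mu(i,j)$.
Extending it by the next edge of $P$, or alternatively by a shortest path to $q_j$, gives the two required walks.

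For $v\in V$ and $\theta\in\mathbb{R}$ define
\begin{align*}
f(v)&:=\min_{i,j}\bigl(\mu(i,j)+\dist(v,p_i)\bigr), & A_\theta&:=\{v\in V: f(v)\le\theta\},\\
g(v)&:=\min_{i,j}\bigl(\mu(i,j)+\dist(v,q_j)\bigr), & B_\theta&:=\{v\in V: g(v)\le\theta\}.
\end{align*}
We claim that $A_\theta$ and $B_\theta$ are incomparable whenever $0\le\theta<T$.
Let $h$ be the largest index such that $\mu(h,j)\le\theta$ for some $j$.
It exists because $\mu(0,0)=0$, and $h<m$ by \eqref{eq:end}.
By the choice of $h$ we have $p_h\in A_\theta$.
Suppose that also $p_h\in B_\theta$, so $\mu(i,j)+\dist(p_h,q_j)\le\theta$ for some pair $(i,j)$.
Then $\mu(i,j)\le\theta$ and hence $i\le h$.
Now \eqref{eq:step} yields $\mu(h+1,j)\le\theta$, contradicting the maximality of $h$.
Thus $A_\theta\not\subseteq B_\theta$.
Exchanging the roles of $P$ and $Q$ gives $B_\theta\not\subseteq A_\theta$, which proves the claim.

An edge $e=(v,w)$ enters $A_\theta$ if and only if $f(w)\le\theta<f(v)$.
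Since $f(v)\le c(e)+f(w)$, these values of $\theta$ form a (possibly empty) interval of length at most $c(e)$.
The same holds for $B_\theta$. The claim and Proposition~\ref{prop:cuts}(ii) therefore imply
\[
T\ \le\ \int_0^T\Bigl(x(\delta^-(A_\theta))+x(\delta^-(B_\theta))\Bigr)\,d\theta
\ \le\ \sum_{e\in E}2c(e)x_e\ =\ 2c(x).
\]
In particular, $T$ is finite, so a merge exists.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
The integrality ratios of \eqref{eq:pathlp} and \eqref{eq:tourlp} satisfy
\[
\rhopath\ \le\ 3\rhoatsp-2\ \le\ 4\rhoatsp-3.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:merge}, applied to an optimum LP solution, gives the hypothesis of Lemma~\ref{lem:reduction} for $\gamma=2$.
This proves the first inequality. The second holds because $\rhoatsp\ge 1$.
\end{proof}

Since $\rhoatsp$ is finite (\cite{SveTV20}), so is $\rhopath$.

Finally, we note that the factor $2$ in Lemma~\ref{lem:merge} cannot be lowered.
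This is shown by the instances that \cite{FriGS16} used to prove $\rhopath\ge 2$ (see also Figure~1 of \cite{KohTV20}).
For $k\ge 1$, take two paths $P=s,u_0,\dots,u_k,t$ and $Q=s,w_0,\dots,w_k,t$ and the edges $(u_0,w_k)$ and $(w_0,u_k)$, all of cost $0$.
Add edges $(u_i,u_{i-1})$ and $(w_i,w_{i-1})$ of cost $1$ for $i=1,\dots,k$.
The vector $x$ with value $\frac12$ on every edge is an $s$-$t$-flow of value $1$ and cost $k$.
It is feasible because every vertex other than $s$ can be reached from $s$ by two edge-disjoint paths.

Now consider a merge of $P$ and $Q$; by symmetry, let its first edge be $(s,u_0)$.
To reach $w_0$, it must use all $k$ edges $(w_i,w_{i-1})$.
If it avoided two edges $(u_i,u_{i-1})$ and $(u_j,u_{j-1})$ with $i<j$,
it could get neither from $u_i$ to $w_0$ nor from $w_0$ to $u_i$, although it visits both.
Its extra cost is therefore at least $2k-1=(2-\frac1k)\,c(x)$.

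\end{document}
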